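\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xx}{\langle x\rangle}
\newcommand{\yy}{\langle y\rangle}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[Sharp dispersion with point interactions]
{Sharp dispersive estimates for the Schr\"odinger equation with point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ point interactions in $\R^3$, with arbitrary centres and strengths. We prove that the weighted $t^{-3/2}$ estimate of D'Ancona, Pierfelice and Teta holds if and only if every zero-energy state is $O(|x|^{-3})$, and that otherwise the exact rate is $t^{-1/2}$. For each $2\le p\le\infty$ we find all the local weights for which the flow maps $L^{p'}$ to $L^p$, and the order of its norm at all times. This proves a conjecture of Iandoli and Scandone for $p>3$ and disproves it for $p=3$.

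For $N=\infty$ we obtain the $t^{-3/2}$ estimate, in the absence of spectral obstructions, under a scale invariant condition of Kato type.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine exactly how solutions of the Schr\"odinger equation in $\R^3$ disperse in the presence of point interactions.

Let $Y=(y_1,\dots,y_N)$ be distinct points of $\R^3$ and let $\alpha\in\R^N$. The Hamiltonian $H=H_{\alpha,Y}$ is the self-adjoint extension of $-\Delta$ on $C_0^\infty(\R^3\setminus Y)$ selected by the conditions
\begin{equation}\label{bc}
\lim_{r_j\to0}\big[\partial_{r_j}(r_ju)-4\pi\alpha_jr_ju\big]=0,\qquad r_j=|x-y_j|
\end{equation}
(see \cite{AGHH}). Its spectral properties are encoded in the matrix
\begin{equation}\label{Gamma}
\Gamma(z)_{jj}=\alpha_j-\frac{iz}{4\pi},\qquad
\Gamma(z)_{jk}=-\frac{e^{iz|y_j-y_k|}}{4\pi|y_j-y_k|}\quad(j\ne k).
\end{equation}
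We study $U(t)=e^{-itH}P_{ac}$ for $t>0$, where $P_{ac}$ projects onto the absolutely continuous subspace; negative times follow by complex conjugation. The kernels of $U(t)$ and of the free group $U_0(t)=e^{it\Delta}$ are denoted by $K$ and $K_0$. Recall that
\begin{equation}\label{free}
\|U_0(t)\|_{L^{p'}\to L^p}=c_p\,t^{-3(\frac12-\frac1p)},\qquad 2\le p\le\infty .
\end{equation}
Solutions are singular at the centres, and to measure this we set
\[
\rho(x)=\sum_{j=1}^N\frac1{|x-y_j|},\qquad w(x)=N+\rho(x).
\]
D'Ancona, Pierfelice and Teta \cite{DPT} proved
\begin{equation}\label{disp}
\|w^{-1}U(t)f\|_{L^\infty}\le Ct^{-3/2}\|wf\|_{L^1}
\end{equation}
when $\Gamma(\mu)$ is invertible for all $\mu\ge0$. They also obtained the rate $t^{-1/2}$ for $N=1$, $\alpha=0$. Invertibility for $\mu>0$ is now known to be automatic \cite{GY,MS}. On the other hand $\Gamma(0)$ may be singular, and for $N\ge2$ zero may be an eigenvalue \cite{GN,Sc}.

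Dell'Antonio, Michelangeli, Scandone and Yajima \cite{DMSY} proved that the wave operators are bounded on $L^p$ for $1<p<3$, which gives the rate \eqref{free} without weights for $p<3$. Their argument uses that $\Gamma(z)^{-1}$ has at most a simple pole at $0$, so it does not cover a zero eigenvalue. For $p\ge3$, interpolation with \eqref{disp} loses a small power in the weight, and Iandoli and Scandone \cite{IS} made two conjectures on the optimal weights for $N=1$.

To state our results, notice that $\psi_c=\sum_jc_j|x-y_j|^{-1}$ satisfies \eqref{bc} exactly when $c\in Z:=\ker\Gamma(0)$. These functions are the zero-energy states. At infinity
\[
\psi_c(x)=\frac{\sum_jc_j}{|x|}+\frac{x\cdot\sum_jc_jy_j}{|x|^3}+O(|x|^{-3}),
\]
and we define an index $\kappa$ according to the slowest decay that occurs:
\begin{itemize}
\item $\kappa=2$ if $\sum_jc_j\neq0$ for some $c\in Z$ (there is a resonance);
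\item $\kappa=1$ if $\sum_jc_j=0$ for all $c\in Z$, but $\sum_jc_jy_j\ne0$ for some $c\in Z$;
\item $\kappa=0$ if both sums vanish for all $c\in Z$.
\end{itemize}
Below, the constants in $\lesssim$ and $\asymp$ may depend on $\alpha$, $Y$, $p$ and the weight, but not on $t,x,y$. Initial data are always taken in $L^2$. Our first result removes every assumption from the theorem of \cite{DPT}.

\begin{theorem}\label{th.1}
For all $N<\infty$, $\alpha$ and $Y$ we have
\begin{equation}\label{univ}
|K(t,x,y)-K_0(t,x,y)|\lesssim t^{-1/2}\rho(x)\rho(y).
\end{equation}
Estimate \eqref{disp} holds for all $t>0$ if and only if $\kappa=0$. If $\kappa>0$, then
\[
\|w^{-1}U(t)w^{-1}\|_{L^1\to L^\infty}\asymp t^{-3/2}+t^{-1/2}.
\]
\end{theorem}

All three cases occur with $Z\ne\{0\}$. One centre with $\alpha=0$ has $\kappa=2$. Two centres at distance $1$ with $4\pi\alpha_j=-1$ have $\kappa=1$. For the vertices of a unit square with $4\pi\alpha_j=2^{-1/2}-2$, the space $Z$ is spanned by $(1,-1,1,-1)$ and $\kappa=0$. In this last example \eqref{disp} holds although zero is an eigenvalue and the eigenfunction is not integrable.

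We next allow any exponent and any local weight. By a \emph{weight} we mean a bounded measurable function $v\ge0$, equal to $1$ outside a ball; it takes the place of $w^{-1}$. We call $v$ \emph{$p$-admissible} if $2\le p<3$, or if $3<p\le\infty$ and $v\rho\in L^p$, or if $p=3$ and
\begin{equation}\label{adm}
\sup_{0<\varepsilon<1/2}\ \log\frac1\varepsilon\int_{|x-y_j|<\varepsilon}\frac{v(x)^3}{|x-y_j|^3}\,dx<\infty,\qquad j=1,\dots,N.
\end{equation}

\begin{theorem}\label{th.2}
Let $N<\infty$, $2\le p\le\infty$ and $M_p(t)=\|vU(t)v\|_{L^{p'}\to L^p}$. If the weight $v$ is not $p$-admissible, then $M_p(t)=\infty$ for every $t>0$. If it is $p$-admissible, then for all $t>0$
\begin{equation}\label{table}
M_p(t)\asymp t^{-3(\frac12-\frac1p)}\times
\begin{cases}
1&\text{if $p<3$ or $\kappa=0$},\\
(\log(2+t))^{\kappa/3}&\text{if $p=3$},\\
(1+t)^{1-3/p}&\text{if $p>3$ and $\kappa>0$}.
\end{cases}
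\end{equation}
Moreover, for $3\le p<\infty$ and $v=w^{3/p-1}$, the upper bound in \eqref{table} holds for the $L^{p',1}\to L^{p,\infty}$ norm of $vU(t)v$, with no logarithm when $p=3$.
\end{theorem}

Conjecture 1 of \cite{IS} asserts, for $N=1$ and $p\ge3$, that the condition $v\rho\in L^p_{loc}$ yields the free rate if $\alpha\ne0$ and the rate $t^{-1/2}$ if $\alpha=0$. We read it for bounded $v$, and the rate $t^{-1/2}$ for $t\ge1$. By Theorem \ref{th.2} it is true for $p>3$, while both parts fail for $p=3$. Indeed, the weight equal to $|\log|x-y_1||^{-\beta}$ near $y_1$ satisfies the conjectured condition for $\beta>1/3$, but satisfies \eqref{adm} only for $\beta\ge2/3$. For $\alpha=0$, no weight removes the factor $(\log t)^{2/3}$. The Lorentz space statement proves Conjecture 2 of \cite{IS}, read in the same way.

Finally, let $N=\infty$ and $d=\inf_{j\ne k}|y_j-y_k|>0$. Then $H$ is defined as the strong resolvent limit of the operators with finitely many centres \cite[Theorem III.1.1.1]{AGHH}. Suppose that only finitely many $\alpha_j$ vanish. Put $b_j=1/(4\pi|\alpha_j|)$, or $b_j=1$ if $\alpha_j=0$, and
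\[
\theta_n=\sup_k\sum_{j>n,\ j\ne k}\frac{b_j}{|y_j-y_k|},\qquad
w_b(x)=1+\sum_j\frac{b_j}{|x-y_j|}.
\]

\begin{theorem}\label{th.3}
Let $N=\infty$ and $\theta_n\to0$. Assume that for every $\mu\ge0$ the system $\Gamma(\mu)c=0$ has no nonzero solution in $\ell^1$. Then the spectrum of $H$ in $(0,\infty)$ is purely absolutely continuous and
\begin{equation}\label{dispinf}
\|w_b^{-1}e^{-itH}1_{(0,\infty)}(H)f\|_{L^\infty}\le Ct^{-3/2}\|w_bf\|_{L^1}.
\end{equation}
The assumption for $\mu>0$ holds automatically if $\alpha_j\ge\delta|y_j|^{1+\delta}$ for some $\delta>0$ and all large $j$.
\end{theorem}

For example, if $\alpha_j\ge\delta|y_j|^{2+\delta}$ for large $j$, then $\theta_n\to0$ by H\"older's inequality, and only the condition at $\mu=0$ remains. The exponent $2+\delta$ cannot be replaced by $2$ (Remark \ref{rem.sharp}). For $N=\infty$ we do not treat zero-energy states, and we do not know whether $\theta_n\to0$ alone excludes solutions with $\mu>0$. We know of no earlier dispersive estimate for infinitely many centres in $\R^3$; for the line see \cite{DDL}.

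Several of our ideas come from the theory of $-\Delta+V$. Threshold expansions and the $L^{3/2,1}\to L^{3,\infty}$ bound are developed in \cite{JK,ES,Ya,Be}. Goldberg \cite{Go} showed that integrable zero-energy eigenfunctions do not affect the rate $t^{-3/2}$, and two moment conditions like ours appear in odd dimensions $n\ge5$ in \cite{GG}. The use of the Kato norm and of Wiener's lemma in Theorem \ref{th.3} follows \cite{RS,BG}.

In Section 2 we expand $\Gamma(z)^{-1}$ at the origin and derive a formula for $K$. Sections 3, 4 and 5 contain the proofs of Theorems \ref{th.1}, \ref{th.2} and \ref{th.3} respectively.

\section{The Hamiltonian and its propagator}

Until Section 5 we assume $N<\infty$. Throughout, $r_j=|x-y_j|$ and $s_k=|y-y_k|$. We recall from \cite[Section II.1.1]{AGHH} that $H$ has finitely many eigenvalues, none of them positive, and that $P_{ac}=1_{(0,\infty)}(H)$. For $\Im z>0$, away from the eigenvalues, $R(z)=(H-z^2)^{-1}$ has the kernel
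\begin{equation}\label{krein}
R(z;x,y)=\frac{e^{iz|x-y|}}{4\pi|x-y|}+\frac1{16\pi^2}\sum_{j,k}[\Gamma(z)^{-1}]_{jk}\frac{e^{iz(r_j+s_k)}}{r_js_k}.
\end{equation}
We also use that $\Gamma(\mu)$ is invertible for all real $\mu\neq0$ \cite{GY,MS}. The functions $1/r_j$ are linearly independent on every nonempty open set, since they are analytic on $\R^3\setminus Y$ and have distinct singularities.

Let $\one=(1,\dots,1)^T$ and let $X$ be the $N\times3$ matrix with rows $y_j$.

\begin{lemma}\label{lem.laurent}
Near $z=0$ we have $\Gamma(z)^{-1}=z^{-2}A+z^{-1}B+O(1)$, where $A,B$ are symmetric, $A$ is real and $A\one=0$. Moreover:

(i) if $\kappa=2$, then $\one^TB\one=4\pi i$;

(ii) if $\kappa=1$, then $B\one=0$, $B\ne0$ and $AX\ne0$;

(iii) if $\kappa=0$, then $B=0$ and $AX=0$.
\end{lemma}

\begin{proof}
For small $\lambda>0$, both $R(i\lambda)$ and the free resolvent have norm at most $\lambda^{-2}$. Testing \eqref{krein} against functions in $C_0^\infty$ biorthogonal to the $1/r_j$ gives $\Gamma(i\lambda)^{-1}=O(\lambda^{-2})$. Hence
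\[
\Gamma(z)^{-1}=z^{-2}A+z^{-1}B+C_0+zC_1+\cdots.
\]
The coefficients are symmetric, and $A$ is real because $\Gamma(i\lambda)$ is real. Write $\Gamma(z)=\sum z^n\Gamma_n$, so that $\Gamma_1=-\frac i{4\pi}\one\one^T$ and $(\Gamma_3)_{jk}=\frac i{24\pi}|y_j-y_k|^2$. From $\Gamma\Gamma^{-1}=I$ we get
\begin{gather*}
\Gamma_0A=0,\qquad \Gamma_0B+\Gamma_1A=0,\qquad \Gamma_0C_0+\Gamma_1B+\Gamma_2A=I,\\
\Gamma_0C_1+\Gamma_1C_0+\Gamma_2B+\Gamma_3A=0 .
\end{gather*}
By symmetry $A\Gamma_0=0$, so the second identity gives $A\Gamma_1A=0$, that is $A\one=0$. Thus $\Gamma_0B=0$, and the columns of $A$ and $B$ lie in $Z$. The third identity gives
\[
c^T\Gamma_1B+c^T\Gamma_2A=c^T,\qquad c\in Z.
\]
If $\kappa=2$, choose $c$ with $c^T\one\ne0$ and multiply by $\one$ on the right. This proves (i).

If $\kappa\le1$, then $c^T\Gamma_1=0$, so $A\Gamma_2c=c$ on $Z$. Therefore the range of $A$ is $Z$ and $A\Gamma_2B=B$. Multiplying the fourth identity by $A$ on the left, and using $A\one=0$, we find
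\[
B=-A\Gamma_3A=\frac i{12\pi}(AX)(AX)^T .
\]
The real matrix $AX$ vanishes exactly when $X^Tc=0$ on $Z$, that is when $\kappa=0$. This proves (ii) and (iii).
\end{proof}

\begin{remark}
The bound on the order of the pole is due to Scandone \cite{Sc}. It is also stated there that $B\neq0$ only in the presence of a resonance, and case (ii) corrects this. The formula for $B$ is the analogue of one in \cite{JK}.
\end{remark}

We now compute $K$. As in \cite{RS,DPT}, the spectral integral is reduced to a free evolution in one dimension. The function $m(\mu)=\mu\Gamma(\mu)^{-1}-A/\mu$ is smooth on $\R$, and $m(0)=B$. By \eqref{Gamma}, $m-4\pi iI$ and all its derivatives are $O(1/|\mu|)$ at infinity, hence square integrable. Consequently
\[
m(\mu)=\int e^{i\mu\sigma}d\nu(\sigma),\qquad \nu=4\pi iI\delta_0+h(\sigma)d\sigma,\qquad \int(1+\sigma^2)|h|\,d\sigma<\infty,
\]
and $\nu(\R)=B$. Let $\zeta=\varepsilon+it$ with $\varepsilon>0$. Tested on bounded functions with compact support, Stone's formula reads
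\begin{equation}\label{stone}
e^{-\zeta H}1_{(0,\infty)}(H)=\frac1{\pi i}\,\mathrm{p.v.}\!\int_\R e^{-\zeta\mu^2}\mu R(\mu)\,d\mu .
\end{equation}
We insert \eqref{krein} and use
\[
\int e^{-\zeta\mu^2+i\mu a}d\mu=\sqrt{\frac\pi\zeta}\,e^{-a^2/4\zeta},\qquad
\mathrm{p.v.}\!\int e^{-\zeta\mu^2+i\mu a}\frac{d\mu}\mu=i\sqrt{\frac\pi\zeta}\int_0^ae^{-\sigma^2/4\zeta}d\sigma .
\]
Put $e_t(a)=e^{ia^2/4t}$ and $E_t(a)=\int_0^ae_t(\sigma)d\sigma$. Letting $\varepsilon\to0$ by dominated convergence, we obtain
\begin{equation}\label{kernel}
K=K_0+\gamma t^{-1/2}K_*,\qquad K_*=\sum_{j,k}\frac{\Phi_t(r_j+s_k)_{jk}}{r_js_k},
\end{equation}
where $\gamma=(16\pi^3i)^{-1}\sqrt{\pi/i}$ and
\[
\Phi_t(a)=iAE_t(a)+\int e_t(a+\sigma)\,d\nu(\sigma).
\]
Estimates proved from this formula extend to general data by truncation. We split $K_*=K_1+K_2+K_3$, with
\begin{gather*}
K_1=i\sum_{j,k}A_{jk}\frac{E_t(r_j+s_k)}{r_js_k},\qquad
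K_2=\sum_{j,k}B_{jk}\frac{e_t(r_j+s_k)}{r_js_k},\\
K_3=\sum_{j,k}\int\frac{e_t(r_j+s_k+\sigma)-e_t(r_j+s_k)}{r_js_k}\,h_{jk}(\sigma)\,d\sigma .
\end{gather*}
Each of these kernels is symmetric in $x,y$.

\section{Proof of the result for the weight $w$}

Clearly $|K_2|+|K_3|\lesssim\rho(x)\rho(y)$. Since $|e_t(a+\sigma)-e_t(a)|\le(2a|\sigma|+\sigma^2)/4t$ for $a\ge0$, we also have
\begin{equation}\label{K3}
|K_3|\lesssim t^{-1}\big(\rho(x)\rho(y)+\rho(x)+\rho(y)\big)\le t^{-1}w(x)w(y).
\end{equation}

For $K_1$ we need cancellation between the centres. Fix $R_0\ge2$ with $|y_j|\le R_0/2$ for all $j$. For $|x|\ge R_0$, Taylor's formula for $\eta\mapsto\phi(|x-\eta|)$ at $\eta=0$ gives, for a fixed vector $c$,
\begin{align}
\Big|\sum_jc_j\phi(r_j)\Big|&\lesssim\sup|\phi'|&&\text{if }\one^Tc=0,\label{T1}\\
\Big|\sum_jc_j\phi(r_j)\Big|&\lesssim\sup\big(|\phi''|+|x|^{-1}|\phi'|\big)&&\text{if }\one^Tc=0,\ X^Tc=0.\label{T2}
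\end{align}
The suprema are taken over $[|x|/2,2|x|]$.

By symmetry we may assume $|y|\le|x|$. We have $|E_t(a)|\le a$ and $|E_t'|=1$. If $|x|\le R_0$, this gives $|K_1|\lesssim\rho(x)\rho(y)$ at once. If $|x|\ge R_0$, then $s_k\le2|x|$, and $\phi(r)=E_t(r+s_k)/r$ satisfies $|\phi'|\lesssim1/|x|$. Applying \eqref{T1} to the columns of $A$, we get the same bound. This proves \eqref{univ}.

Let now $\kappa=0$, so that $K_2=0$. For any $\kappa$, the identity $A\one=0$ gives
\[
\sum_{j,k}A_{jk}\frac{r_j+s_k}{r_js_k}=0 .
\]
Hence in $K_1$ we may replace $E_t(a)$ by $\widetilde E_t(a)=E_t(a)-a$, which satisfies
\begin{equation}\label{Etilde}
|\widetilde E_t^{(n)}(a)|\lesssim a^{3-n}/t,\qquad n=0,1,2 .
\end{equation}
For $|y|\le|x|\le R_0$ we deduce $|K_1|\lesssim t^{-1}\rho(x)\rho(y)$. For $|x|\ge\max(|y|,R_0)$, the function $\phi(r)=\widetilde E_t(r+s_k)/r$ satisfies $|\phi'|\lesssim|x|/t$ and $|\phi''|\lesssim1/t$. As $AX=0$, we can use \eqref{T2}, and we get $|K_1|\lesssim t^{-1}\rho(y)$. Together with \eqref{K3}, this yields
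\begin{equation}\label{point}
|K(t,x,y)|\lesssim t^{-3/2}w(x)w(y)\qquad(\kappa=0),
\end{equation}
which is \eqref{disp}.

We prove the lower bounds for any weight $v$ and any $p$; this covers $w^{-1}$, which is comparable to a weight. From now on $R_0$ is so large that $v=1$ for $|x|\ge R_0$. If we translate $f,g\in C_0^\infty$ to infinity by the same vector, $\langle g,U_0(t)f\rangle$ does not change, while $\langle g,(U(t)-U_0(t))f\rangle\to0$ by \eqref{univ}. Therefore
\begin{equation}\label{low1}
M_p(t)\ge c_p\,t^{-3(\frac12-\frac1p)},\qquad t>0 .
\end{equation}
Next, \eqref{K3} and \eqref{Etilde} show that, locally uniformly off $Y$,
\[
\lim_{t\to\infty}t^{1/2}K(t,x,y)=\gamma\sum_{j,k}\frac{B_{jk}}{r_js_k}.
\]
If $\kappa>0$, then $B\ne0$, and by linear independence the limit does not vanish identically on $|x|,|y|>R_0$. Testing with fixed functions supported there, we get
\begin{equation}\label{low2}
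M_p(t)\gtrsim t^{-1/2}\quad\text{for large $t$}\qquad(\kappa>0).
\end{equation}
Theorem \ref{th.1} follows from \eqref{univ}, \eqref{point}, \eqref{low1} and \eqref{low2}.

\section{Proof of the result for general weights}

We shall often bound the $L^{p'}\to L^p$ norm of an operator by the $L^p(dx\,dy)$ norm of its kernel. The operator norm is unchanged when $x$ and $y$ are exchanged, and it does not increase when the kernel is restricted to a product set.

\subsection*{Necessity of admissibility}
Fix $t$ and $j$. The function $\Phi_t$ is bounded, and the Riemann--Lebesgue lemma gives
\[
\Phi_t(a)=iAE_t(\infty)+4\pi i\,e_t(a)I+o(1),\qquad a\to\infty .
\]
Since $A\one=0$, it follows from \eqref{kernel} that
\[
|x|\,s_j\,K(t,x,y)=4\pi i\gamma t^{-1/2}e_t(r_j)+o(1)\qquad\text{as }|x|\to\infty,\quad |x|s_j\to0 .
\]
The leading term does not depend on $y$. Hence there are $c,\delta>0$ and $R_1\ge R_0$, depending on $t$, such that every bounded $f\ge0$ supported in $\{s_j<\varepsilon\}$ satisfies
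\[
|U(t)(vf)(x)|\ge\frac c{|x|}\int\frac{vf}{s_j}\,dy\qquad\text{for }R_1<|x|<\delta/\varepsilon .
\]
By duality, for all small $\varepsilon$,
\[
M_p(t)\ge c\,\big\||x|^{-1}\big\|_{L^p(R_1<|x|<\delta/\varepsilon)}\,\|v/s_j\|_{L^p(s_j<\varepsilon)} .
\]
Thus $M_p(t)<\infty$ forces $v\rho\in L^p$ when $p>3$, and \eqref{adm} when $p=3$.

\subsection*{The case $p\ne3$ and the Lorentz bounds}
The lower bounds are \eqref{low1} and \eqref{low2}. Since $\rho\in L^{3,\infty}$, estimates \eqref{free} and \eqref{univ} give
\[
\|U(t)\|_{L^{3/2,1}\to L^{3,\infty}}\lesssim t^{-1/2}.
\]
Real interpolation with the $L^2$ bound proves \eqref{table} for $p<3$.

Let $p>3$ and $v\rho\in L^p$. By \eqref{univ} we have $M_p(t)\lesssim t^{-3(1/2-1/p)}+t^{-1/2}$, which suffices if $\kappa>0$ or $t\le1$. Suppose $\kappa=0$ and $t\ge1$. Interpolating \eqref{point} with the $L^2$ bound gives
\begin{equation}\label{far}
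\|1_{|x|>R_0}U(t)1_{|x|>R_0}\|_{L^{p'}\to L^p}\lesssim t^{-3(\frac12-\frac1p)},\qquad2\le p\le\infty .
\end{equation}
By symmetry it remains to consider $|y|\le R_0$. There $w(y)\lesssim\rho(y)$, so that
\[
|K-K_0|\lesssim\omega_t(x)\rho(y),\qquad \omega_t=\min(t^{-3/2}w,\,t^{-1/2}\rho).
\]
Using the first entry of the minimum for $|x|\le R_0t$ and the second elsewhere, we get $\|v\omega_t\|_{L^p}\lesssim t^{-3/2+3/p}$, as required.

If $v=w^{3/p-1}$, then $v\rho\in L^{p,\infty}$. The majorants used above are products of a function of $x$ and a function of $y$, so the same argument with $L^{p,\infty}$ norms gives the Lorentz bound.

\subsection*{The upper bound for $p=3$}
Now $\rho$ fails to be in $L^3$ at infinity, and we must use the oscillation of the kernel.

\begin{lemma}\label{lem.osc}
Let $v$ satisfy \eqref{adm}. For all $j,k$, the operator with kernel
\[
1_{r_j\ge t}\,\frac{e_t(r_j+s_k+\sigma)}{r_js_k}\,v(y)
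\]
is bounded from $L^{3/2}$ to $L^3$, uniformly in $t>0$ and $\sigma\in\R$.
\end{lemma}

\begin{proof}
Write $r=r_j$ and $s=s_k$. After removing unimodular factors that depend on one variable only, we are left with the operator $S$ with kernel $e^{irs/2t}v(y)/(rs)$. Set
\[
\Omega_a=\{2^at\le r<2^{a+1}t\},\qquad \Omega_0'=\{s\ge1\},\qquad\Omega_b'=\{2^{-b}\le s<2^{1-b}\}
\]
for integers $a\ge0$, $b\ge1$. Let $f_b=\|f\|_{L^{3/2}(\Omega'_b)}$ and $v_b=\|v/s\|_{L^3(\Omega_b')}$.

If $f$ is supported in $\Omega_b'$, $b\ge0$, then
\[
Sf=\frac1r\int_0^\infty e^{irs/2t}g(s)\,ds,\qquad g(s)=s\int_{\mathbb S^2}(vf)(y_k+s\theta)\,d\theta,
\]
and $\|g\|_{L^{3/2}(0,\infty)}\lesssim2^{b/3}f_b$. The Hausdorff--Young inequality gives $\|Sf\|_{L^3(\Omega_a)}\lesssim2^{(b-a)/3}f_b$. For $b\ge1$, H\"older's inequality also bounds this norm by $Cv_bf_b$. So for general $f$
\[
\|Sf\|_{L^3(\Omega_a)}\lesssim\sum_{b\le a}2^{(b-a)/3}f_b+\sum_{b>a}v_bf_b .
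\]
By Young's inequality, the $\ell^3$ norm in $a$ of the first sum is $\lesssim\|f\|_{L^{3/2}}$.

For the second sum, \eqref{adm} gives $\sum_{b\ge n}v_b^3\lesssim1/n$. Let $F_n$ be the $\ell^{3/2}$ norm of $(f_b)_{2^n\le b<2^{n+1}}$. For each of the $2^q$ values of $a$ with $2^q\le a+1<2^{q+1}$, the sum is $\lesssim\sum_{n\ge q}2^{-n/3}F_n$. The cube of its $\ell^3$ norm is therefore bounded by a constant times
\[
\sum_q\Big(\sum_{n\ge q}2^{(q-n)/3}F_n\Big)^3\lesssim\sum_nF_n^3\le\|f\|_{L^{3/2}}^3 .\qedhere
\]
\end{proof}

Put $R_t=R_0(1+t)$ and $\Lambda=\log(2+t)$. We must show that $vK_*v$ has norm $\lesssim\Lambda^{\kappa/3}$.

Consider first the outer region $|x|\ge R_t$, where all $r_j\ge t$. Integrating Lemma \ref{lem.osc} against $\nu$, we see that $K_2+K_3$ contributes $O(1)$. For $K_1$ we use $E_t(a)=E_t(\infty)+O(t/a)$ and $|E_t(\infty)|=\sqrt{\pi t}$. Since $A\one=0$,
\[
\sum_{j,k}\frac{A_{jk}}{r_js_k}=\sum_{j,k}A_{jk}\Big(\frac1{r_j}-\frac1{r_1}\Big)\Big(\frac1{s_k}-\frac1{s_1}\Big).
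\]
With the notation $\yy=(1+|y|^2)^{1/2}$, we obtain
\[
|K_1|\lesssim\frac{\sqrt t\,\rho(y)}{|x|^2\yy}+\frac{t\,\rho(y)}{|x|(|x|+|y|)} .
\]
We have $v\rho/\yy\in L^3$, and the $L^3(dy)$ norm of $v\rho/(|x|+|y|)$ is $\lesssim(\log|x|)^{1/3}/|x|$. The logarithm is absent if $y$ is restricted to $|y|\le R_0$. Integrating over $|x|\ge R_t$, we conclude that the outer region contributes $O(\Lambda^{1/3})$, and that its part with $|y|\le R_0$ contributes $O(1)$. The same holds with $x$ and $y$ exchanged.

In the inner region $|x|,|y|\le R_t$ we use $\|v\rho\|_{L^3(|x|\le R_t)}\lesssim\Lambda^{1/3}$. By \eqref{univ} the contribution is $O(\Lambda^{2/3})$. This settles the cases $\kappa=2$ and $t\le1$, so we assume $t\ge1$.

If $\kappa=0$, then by \eqref{far} and symmetry only the set $|y|\le R_0$, $|x|\le R_t$ is left. There $|K_*|\lesssim t^{-1}w(x)\rho(y)$ by \eqref{point}, and the contribution is $O(R_t/t)=O(1)$.

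If $\kappa=1$, then $B\one=0$, and \eqref{T1} gives
\begin{equation}\label{K2}
|K_2|\lesssim\big(t^{-1}+|x|^{-2}\big)\rho(y),\qquad|x|\ge\max(|y|,R_0).
\end{equation}
For $|x|\ge|y|\ge R_0$ we apply \eqref{T1} to $K_1$ in both variables. Since $|E_t''(a)|=a/2t$, we get
\[
|K_1|\lesssim\sup_{r\asymp|x|,\ s\asymp|y|}\Big|\partial_r\partial_s\frac{E_t(r+s)}{rs}\Big|\lesssim\frac1{t|y|}+\frac1{|x||y|^2}.
\]
We combine these bounds with \eqref{K3}, and use \eqref{univ} when $\min(|x|,|y|)\le R_0$. For all $x,y$ this gives
\[
|K_*|\lesssim\rho(x)\rho(y)\big(\xx^{-1}+\yy^{-1}+t^{-1}\big)+t^{-1}\big(\rho(x)+\rho(y)\big).
\]
The inner region thus contributes $O(\Lambda^{1/3}+t^{-1}\Lambda^{2/3}+t^{-1}R_t\Lambda^{1/3})=O(\Lambda^{1/3})$.

\subsection*{The lower bound for $p=3$}
By \eqref{low1} we may assume that $\kappa>0$ and $t\to\infty$.

Let $\kappa=2$ and $D=\{t^{1/8}\le|x|\le t^{1/4}\}$. By \eqref{K3}, \eqref{Etilde} and Lemma \ref{lem.laurent}(i), we have $t^{1/2}|x||y|K\to4\pi i\gamma$ uniformly on $D\times D$. Testing with $|x|^{-2}1_D$ gives
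\[
M_3(t)\gtrsim t^{-1/2}\big\||x|^{-1}\big\|_{L^3(D)}^2\asymp t^{-1/2}(\log t)^{2/3}.
\]

Let $\kappa=1$ and $D=\{t^{2/3}\le|x|\le t^{5/6}\}$. Take $x=|x|\theta\in D$, and $y$ in a fixed compact subset of $\{|y|>R_0\}$. By \eqref{K3} and \eqref{K2}, the quantity $|x|(t^{1/2}|K_0|+|K_2|+|K_3|)$ tends to zero uniformly. Furthermore
\[
E_t(r_j+s_k)=E_t(|x|)+(s_k-\theta\cdot y_j)\,e_t(|x|)+o(1),
\]
while $|x|/r_j=1+O(1/|x|)$ and $|E_t|\lesssim\sqrt t=o(|x|)$. Using $A\one=0$, we find
\[
|x|K_1=-ie_t(|x|)\sum_{j,k}A_{jk}\frac{\theta\cdot y_j}{s_k}+o(1).
\]
Since $AX\ne0$, we can fix $f\in C_0^\infty(\{|y|>R_0\})$ with $\xi:=\sum_{j,k}A_{jk}y_j\int f/s_k\,dy\neq0$. Then on $D$
\[
|U(t)f(x)|=|\gamma|\,t^{-1/2}|x|^{-1}\big(|\theta\cdot\xi|+o(1)\big),
\]
so that $M_3(t)\gtrsim t^{-1/2}(\log t)^{1/3}$. Theorem \ref{th.2} is proved.

\section{Proof of the result for $N=\infty$}

Write $d_{jk}=|y_j-y_k|$. If $y_k$ is a centre nearest to $x$, then $r_j\ge d_{jk}/2$ for all $j$. Hence $w_b$ is locally bounded off $Y$.

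Set $\beta_j=4\pi\alpha_j$ if $\alpha_j\ne0$, and $\beta_j=1$ otherwise, so that $b_j=1/|\beta_j|$. Define
\[
F(z)=\operatorname{diag}\frac1{\beta_j-iz},\qquad Q(z)_{jj}=\beta_j-4\pi\alpha_j,\qquad Q(z)_{jk}=\frac{e^{izd_{jk}}}{d_{jk}}\quad(j\neq k).
\]
With $T=FQ$ we have $4\pi\Gamma=F^{-1}-Q=F^{-1}(I-T)$. By assumption and complex conjugation, $I-T(\mu)$ is injective on $\ell^1$ for all real $\mu$. We denote by $P_n$ the projection onto the first $n$ coordinates.

\subsection*{Inversion of $I-T$}
Let $\W$ be the Banach algebra of Fourier transforms of finite measures on $\R$, with the total variation norm. Let $\W_0$ be the ideal of Fourier transforms of $L^1$ functions. The matrices with
\[
\|T\|=\sup_k\sum_j\|T_{jk}\|_\W<\infty
\]
form a Banach algebra $\mathcal A$. The function $(\beta_j-i\mu)^{-1}$ is the Fourier transform of a one-sided exponential, so it lies in $\W_0$ and has norm $b_j$. Hence $T\in\mathcal A$, and we can fix $P=P_n$ with $\|(I-P)T\|=\theta_n<1$.

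Put $S=(I-(I-P)T)^{-1}\in\mathcal A$ and $L=PTS$. Then $(I-T)S=I-L$. The entries of $L$ lie in $\W_0$, so the determinant of the $n\times n$ matrix $P-PLP$ lies in $1+\W_0$. It has no real zero, since a null vector would also be a null vector of $I-L(\mu)$. By Wiener's lemma and Cramer's rule, $P-PLP$ has an inverse with entries in $\W$. Thus
\[
(I-T)^{-1}=S\big(I+(P-PLP)^{-1}L\big)\in\mathcal A .
\]
For $x\notin Y$ define $u^x(z)=(e^{izr_j}/r_j)_j$ and $q^x=(I-T)^{-1}Fu^x$. We have shown that
\begin{equation}\label{charges}
1+\sum_j\|q_j^x\|_\W\lesssim w_b(x).
\end{equation}

\subsection*{The dispersive estimate}
In the sector $0\le\Im z\le|\Re z|$ we have $|\beta_j-iz|^{-1}\le\sqrt2\,b_j$. Since $\theta_n\to0$ and $|y_k|\to\infty$, the matrices $P_nT(z)P_n$ converge to $T(z)$ in the operator norm of $\ell^1$, uniformly in the sector. In particular $T(z)$ is norm continuous, and $I-T(z)$ is invertible near the real axis. There we may pass to the limit in formula \eqref{krein} for the first $n$ centres, and we obtain
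\begin{equation}\label{kreininf}
4\pi R(z;x,y)=\frac{e^{iz|x-y|}}{|x-y|}+u^x(z)\cdot q^y(z),
\end{equation}
where the dot denotes the bilinear pairing. Tested on $C_0^\infty(\R^3\setminus Y)$, this expression is continuous up to the real axis and bounded on it. So the spectrum in $(0,\infty)$ is purely absolutely continuous, and \eqref{stone} holds.

The derivative of $T(\mu)$ need not be bounded on $\ell^1$, so we differentiate \eqref{kreininf} by using the symmetry of $\Gamma$. We have $4\pi\Gamma q^x=u^x$. The entries of $Q$ are bounded, hence $F^{-1}q^x\in\ell^\infty$, and the sums below converge absolutely. Symmetry gives $u^x\cdot q^y=q^x\cdot u^y$ and, for real $\mu$ and $\lambda$,
\begin{multline*}
(u^x\cdot q^y)(\lambda)-(u^x\cdot q^y)(\mu)=[u^x(\lambda)-u^x(\mu)]\cdot q^y(\lambda)+q^x(\mu)\cdot[u^y(\lambda)-u^y(\mu)]\\
-4\pi\,q^x(\mu)\cdot[\Gamma(\lambda)-\Gamma(\mu)]\,q^y(\lambda).
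\end{multline*}
All entries in square brackets are bounded by $|\lambda-\mu|$, and $q^y$ is continuous in $\ell^1$. By dominated convergence,
\[
-4\pi i\,\partial_\mu R=e^{i\mu|x-y|}+\sum_je^{i\mu r_j}q_j^y+\sum_kq^x_ke^{i\mu s_k}+\sum_{j,k}q_j^xe^{i\mu d_{jk}}q_k^y .
\]
Thus $\|\partial_\mu R(\cdot\,;x,y)\|_\W\lesssim w_b(x)w_b(y)$ by \eqref{charges}. After an integration by parts, the kernel of \eqref{stone} is
\[
\frac1{2\pi i\zeta}\int_\R e^{-\zeta\mu^2}\partial_\mu R(\mu;x,y)\,d\mu .
\]
By the Gaussian integral of Section 2, its modulus is at most $(2\sqrt\pi)^{-1}|\zeta|^{-3/2}\|\partial_\mu R\|_\W$. Letting $\zeta\to it$, we obtain \eqref{dispinf}.

\subsection*{Positive energies}
It remains to prove the last assertion of Theorem \ref{th.3}. Let $\mu>0$ and $g(x)=e^{i\mu|x|}/|x|$, and let $c\in\ell^1$ solve
\begin{equation}\label{system}
(4\pi\alpha_j-i\mu)c_j=\sum_{k\ne j}g(y_j-y_k)c_k .
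\end{equation}
We first show that $c$ decays faster than any exponential, and then that $c=0$.

Multiply \eqref{system} by $\bar c_j$, sum over $j$ and take imaginary parts. Since $\sin(\mu|x|)/(\mu|x|)$ is the mean of $e^{i\xi\cdot x}$ over $|\xi|=\mu$, we find
\begin{equation}\label{sphere}
\sum_kc_ke^{-i\xi\cdot y_k}=0\qquad\text{for }|\xi|=\mu .
\end{equation}
Choose a radial $\varphi\in C_0^\infty(\{|x|<d/4\})$ with $\int\varphi(x)\frac{\sin\mu|x|}{\mu|x|}dx=1$. Set
\[
\varphi_j=\varphi(\cdot-y_j),\qquad D_j=\{r_j<d/4\},\qquad f=\sum_jc_j\varphi_j,\qquad u=g*f .
\]
Then $(\Delta+\mu^2)u=-4\pi f$, and $\hat f$ vanishes on $|\xi|=\mu$. The mean value property of the Helmholtz equation and \eqref{system} give
\[
\int\varphi_ju\,dx=\Big(4\pi\alpha_j-i\mu+\int\varphi\,(g*\varphi)\,dx\Big)c_j .
\]
Therefore, for large $j$,
\begin{equation}\label{cj}
|c_j|\lesssim|y_j|^{-1-\delta}\|u\|_{L^2(D_j)} .
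\end{equation}

We use the following theorem of Agmon \cite[Section 3]{Ag}: if $\xx^sf\in L^2$ with $s>1/2$, and $\hat f$ has zero trace on $|\xi|=\mu$, then $\xx^{s-1}(g*f)\in L^2$. Since $f\in L^1$, we have $\xx^\sigma u\in L^2$ for $\sigma=-(1+\delta)/2$. By \eqref{cj}, $\xx^{\sigma+1+\delta}f\in L^2$, and so $\xx^{\sigma+\delta}u\in L^2$. Iterating, we find that $c$ decays faster than any power, and that $f$ and $u$ are Schwartz functions.

Next we use a classical Carleman inequality (cf.\ \cite[Section 14.7]{Ho}). With $r=|x|$ and an integer $m\ge2$, it reads
\begin{equation}\label{carl}
\mu\sqrt{8m}\,\|r^mu\|_{L^2}\le\|r^{m+1}(\Delta+\mu^2)u\|_{L^2}.
\end{equation}
To verify it, put $V=r^{m+1}u$ and $V_1=\partial_rV-V/(2r)$, and notice that
\[
V_2:=r^{m+1}(\Delta+\mu^2)u=\partial_r^2V-\frac{2m}r\partial_rV+\frac{m(m+1)+\Delta_{\mathbb S^2}}{r^2}V+\mu^2V .
\]
Integration by parts in $L^2(dr\,d\theta)$ gives $-\Re\langle rV_2,V_1\rangle=\mu^2\|V\|^2+2m\|V_1\|^2$. The left side is at most $\|rV_2\|^2/(8m)+2m\|V_1\|^2$, and \eqref{carl} follows.

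Fix $\tau>0$ and let $m$ be large. If $|y_j|\ge m/\tau$, then $r^m$ varies on $D_j$ by a factor at most $e^{\tau d}$. Using \eqref{cj} for these $j$, and $r\le2m/\tau$ on the remaining balls, we obtain
\[
\|r^{m+1}f\|_{L^2}\le Ce^{\tau d}\|r^mu\|_{L^2}+(2m/\tau)^{m+1}\|f\|_{L^2},
\]
with $C$ independent of $m$. For large $m$ the first term is absorbed by the left side of \eqref{carl}, so $\|r^mu\|_{L^2}\lesssim(2m/\tau)^{m+1}$. Summing the exponential series gives $e^{\sigma r}u\in L^2$ for $\sigma<\tau/(2e)$. As $\tau$ is arbitrary, \eqref{cj} yields
\begin{equation}\label{expdecay}
\sum_je^{\sigma|y_j|}|c_j|<\infty\qquad\text{for all }\sigma>0 .
\end{equation}

To conclude, we replace $g$ in \eqref{system} by Faddeev's Green function \cite{Fa}. Write $x=(x_1,x')$ and, for $\tau\ge0$, set
\[
g_\tau(x)=\int_{-i\mu}^\tau e^{-sx_1}J_0\big(|x'|\sqrt{\mu^2+s^2}\big)\,ds,
\]
where $J_0$ is the Bessel function. The integrand is entire in $s$, and $g_\tau(0)=\tau+i\mu$. Sommerfeld's identity states that $g=g_\infty$ for $x_1>0$. Pointwise bounds like the following one are a known tool for potentials in the Kato class (cf.\ \cite{Sa}); we include a proof.

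\begin{lemma}\label{lem.fad}
There is an absolute constant $C$ such that $|g(x)-g_\tau(x)|\le Ce^{-\tau x_1}/|x|$ for all $\tau\ge0$ and $x\ne0$.
\end{lemma}

\begin{proof}
By continuity we may assume $x_1\neq0$ and $x'\ne0$. We claim that
\[
\Big|\int_a^bJ_0\big(|x'|\sqrt{\mu^2+s^2}\big)ds\Big|\le\frac C{|x'|},\qquad0\le a<b .
\]
With $\lambda=|x'|\sqrt{\mu^2+s^2}$ and $\lambda_0=\mu|x'|$, we must bound the integrals of $J_0(\lambda)\chi(\lambda)$ over subintervals of $(\lambda_0,\infty)$, where
\[
\chi(\lambda)=\lambda(\lambda^2-\lambda_0^2)^{-1/2}\le\lambda^{1/2}(\lambda-\lambda_0)^{-1/2}.
\]
On $(\lambda_0,\lambda_0+1)$ it suffices to use $|J_0(\lambda)|\le C\lambda^{-1/2}$. On $(\lambda_0+1,\infty)$ the function $\chi$ decreases and $\chi(\lambda)\le\lambda^{1/2}$, while $|\int_\lambda^{\lambda'}J_0|\le C\lambda^{-1/2}$ for $1\le\lambda<\lambda'$. The second mean value theorem proves the claim.

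We now insert the monotone factor $e^{-sx_1}$, and use either the claim or $|J_0|\le1$. This bounds $|g-g_\tau|$ for $x_1>0$, and $|g_\tau-g_0|$ for $x_1<0$, by
\[
Ce^{-\tau x_1}\min\big(|x'|^{-1},|x_1|^{-1}\big).
\]
The case $x_1>0$ is thus proved, and taking $\tau=0$ gives $|g_0|\le C/|x|$ there. Since $g_0(-x_1,x')=-\overline{g_0(x_1,x')}$, the same bound holds for $x_1<0$. In that half-space $e^{-\tau x_1}\ge1$, and we conclude from $|g-g_\tau|\le|g|+|g_0|+|g_\tau-g_0|$.
\end{proof}

For fixed $x$, the function
\[
s\mapsto\sum_kc_ke^{-s(x-y_k)_1}J_0\big(|(x-y_k)'|\sqrt{\mu^2+s^2}\big)
\]
is entire by \eqref{expdecay}. At $s=-iq$, $0\le q\le\mu$, it equals the mean of $\sum_kc_ke^{i\xi\cdot(x-y_k)}$ over the circle $|\xi|=\mu$, $\xi_1=q$, which is zero by \eqref{sphere}. So it vanishes identically, and $\sum_kg_\tau(y_j-y_k)c_k=0$ for every $j$. Subtracting this from \eqref{system}, we arrive at
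\[
(4\pi\alpha_j+\tau)c_j=\sum_{k\ne j}(g-g_\tau)(y_j-y_k)\,c_k .
\]
Choose $n$ such that $\alpha_j>0$ for $j>n$, and $\tau>0$ such that $4\pi\alpha_j+\tau\ge\tau/2$ for all $j$. By Lemma \ref{lem.fad}, the finite quantity $\Sigma=\sum_je^{\tau(y_j)_1}|c_j|$ satisfies
\[
\Sigma\le C\Big(\theta_n+\frac{2n}{\tau d}\Big)\Sigma .
\]
Taking first $n$ and then $\tau$ large, we get $c=0$. This completes the proof of Theorem \ref{th.3}.

\begin{remark}
If no $\alpha_j$ vanishes and $\theta_0<1$, the Neumann series inverts $I-T$ and no spectral assumption is needed. The proof then bounds the kernel of $e^{-itH}1_{(0,\infty)}(H)$ by
\[
(1-\theta_0)^{-2}(4\pi t)^{-3/2}w_b(x)w_b(y).
\]
This holds for finite or infinite $N$, with a constant that depends only on $\theta_0$.
\end{remark}

\begin{remark}\label{rem.sharp}
Let $Y=\mathbb Z^3$ and $4\pi\alpha_y=C_0\yy^2$, with $C_0$ large. Then the rate $t^{-3/2}$ fails even for $\langle f,e^{-itH}1_{(0,\infty)}(H)f\rangle$, for any nonzero $f\ge0$ in $C_0^\infty(\R^3\setminus Y)$.

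Indeed, $\sum_{y\ne y'}\yy^{-5/2}|y-y'|^{-1}\lesssim\langle y'\rangle^{-1/2}$. Hence, for $z=i\lambda$ with $\lambda\ge0$, the nonnegative matrix $QF$ maps the sequence $\yy^{-1/2}$ to at most half of itself. So the finite truncations of $H$ have no negative eigenvalues, and $H\ge0$. Moreover $G(\lambda)=\langle f,(H+\lambda^2)^{-1}f\rangle$ is the sum of its Born series, whose terms are nonnegative, nonincreasing in $\lambda$ and summable at $\lambda=0$. In particular $f\perp\ker H$. The single scattering term alone gives
\[
G(0+)-G(\lambda)\gtrsim\lambda\sum_{|y|\le1/\lambda}\yy^{-3}\asymp\lambda\log(1/\lambda),\qquad\lambda\to0 .
\]
On the other hand, decay like $t^{-3/2}$ would give $G(\lambda)=i\int_0^\infty e^{-it\lambda^2}\langle f,e^{-itH}f\rangle\,dt$, and hence $G(0+)-G(\lambda)=O(\lambda)$.
\end{remark}

\end{document}
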